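\documentclass{amsart}
\usepackage{amssymb}
\title{Classification of the quasisimple subgroups of the Monster up to isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\MM}{\mathbb M}
\newcommand{\BB}{\mathbb B}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sz}{\mathrm{Sz}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\U}{\mathrm{U}}
\renewcommand{\S}{\mathrm{S}}
\renewcommand{\O}{\mathrm{O}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\Fi}{\mathrm{Fi}}
\newcommand{\Suz}{\mathrm{Suz}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\HN}{\mathrm{HN}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\McL}{\mathrm{McL}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\Esix}{{}^2E_6(2)}
\newcommand{\Tits}{{}^2F_4(2)'}
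\newcommand{\Dfour}{{}^3D_4(2)}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
Wilson proved that $\PSL_2(27)$ is not a subgroup of the Monster. We settle
the same question for every finite quasisimple group: exactly $77$ of them
embed in the Monster. We also list the $72$ non-abelian simple groups involved
in the Monster. In particular, $\PSL_2(27)$ is not a quotient of any subgroup.
\end{abstract}

\maketitle

\section{Introduction}
The maximal subgroups of the Monster $\MM$ are now known, after several
decades of work by Norton, Holmes, Wilson and others (see \cite{survey}),
completed and corrected in \cite{DLP,DLPP}. One step was Wilson's theorem
\cite{L227} that $\MM$ has no subgroup $\PSL_2(27)$. The groups $\Sz(8)$ and
$\PSL_2(59)$ were excluded later \cite{Sz8,DLPP}. Here we treat all simple
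groups, together with all their covers. By a \emph{cover} of a simple group we
mean a perfect central extension, possibly the group itself. Notation follows
the Atlas \cite{Atlas}, so that $\L_n(q)=\PSL_n(q)$, and $\U$, $\S$, $\O$
denote the simple unitary, symplectic and orthogonal groups.

\begin{theorem}\label{main}
A finite quasisimple group embeds in $\MM$ if and only if it is isomorphic to
one of the following $77$ groups.
\begin{itemize}
\item[(a)] The $48$ simple groups
\begin{gather*}
A_n\ (5\le n\le12),\qquad
\L_2(q)\ (q=7,8,11,13,16,17,19,23,25,29,31,41,49,71),\\
\L_3(3),\ \L_4(3),\ \U_3(3),\ \U_3(4),\ \U_3(5),\ \U_3(8),\ \U_4(2),\ \U_5(2),\\
\S_4(4),\ \S_6(2),\ \S_8(2),\ \O_7(3),\ \O_8^+(2),\ \O_8^-(2),\ \O_8^+(3),\ \O_{10}^-(2),\\
G_2(3),\ \Dfour,\ \Tits,\ \Mat_{11},\ \Mat_{12},\ \He,\ \HN,\ \Th,\ \Fi_{23},\ \MM.
\end{gather*}
\item[(b)] The $29$ proper covers
\begin{gather*}
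2.A_5,\ 2.A_6,\ 3.A_6,\ 6.A_6,\ 2.A_7,\ 3.A_7,\ 6.A_7,\qquad
\SL_2(q)\ (q=7,11,13,23,25),\\
2.\L_3(4),\ 2^2.\L_3(4),\ 6.\L_3(4),\ 2.\U_4(3),\ (3\times6).\U_4(3),\ 2^2.\U_6(2),\\
2.G_2(4),\ 2.F_4(2),\ 2^2.\Esix,\\
2.\Mat_{12},\ 2.\Mat_{22},\ 2.\J_2,\ 2.\HS,\ 6.\Suz,\ 2.\Fi_{22},\ 3.\Fi_{24}',\ 2.\BB.
\end{gather*}
\end{itemize}
\end{theorem}

\begin{theorem}\label{sections}
Exactly $72$ non-abelian simple groups are involved in $\MM$, that is, are
quotients of subgroups. They are the $61$ central quotients of the groups in
Theorem~\ref{main}, together with
\[\L_2(81),\ \L_3(5),\ \L_5(2),\ \O_8^-(3),\ \O_{10}^+(2),\ \Mat_{23},\
\Mat_{24},\ \McL,\ \Co_3,\ \Co_2,\ \Co_1.\]
\end{theorem}

Thus, for $q\ge4$, the group $\PSL_2(q)$ is involved in $\MM$ precisely when
\[q\in\{4,5,7,8,9,11,13,16,17,19,23,25,29,31,41,49,71,81\},\]
and it is a subgroup in all these cases except $q=81$. For odd $q\ge5$, the
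group $\SL_2(q)$ is a subgroup precisely when $q\in\{5,7,9,11,13,23,25\}$. No
subgroup of $\MM$ maps onto $\PSL_2(27)$.

The sporadic groups involved in $\MM$ were determined by Griess \cite{Griess}
and Wilson \cite{J1}. Simple subgroups were studied in depth by Norton
\cite{Anatomy1}, Norton and Wilson \cite{Anatomy2}, and Holmes and Wilson
\cite{A5subs}. Part (a) overlaps heavily with that work, and we claim no
priority for any individual simple group. The list of $72$ groups is read off
from known maximal subgroups. Our main contribution is the complete
determination of the covers, which we have not found in the literature. This
cannot be read off in the same way, since one has to decide which subgroups
lift through non-split extensions such as $2^{1+24}.\Co_1$ and
$3^8.\O_8^-(3)$. The analogous problem for exceptional algebraic groups was
solved by Griess and Ryba \cite{GR}.

We use the classification of maximal subgroups, which is computer-assisted and
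itself relies on \cite{L227}. So we extend Wilson's theorem but do not reprove
it. No new machine computation is needed. We do not determine the conjugacy
classes of the $77$ groups.

\section{Preliminary results}
Character tables, Schur multipliers and centralizers are taken from
\cite{Atlas,ModAtlas,CTbl}. Maximal subgroups are taken from \cite{DLP,DLPP}
for $\MM$, from \cite{E6} for $\Esix$, and otherwise from
\cite{Atlas,BHR,survey,FSG}.

\subsection{The simple sections}
A simple group which is properly involved in a simple group $G$ is involved in
a composition factor of a maximal subgroup of $G$. In Table~\ref{tab} each
group on the right is involved in the group $G$ on its left. Inspection of the
maximal subgroups of $G$ shows that each of their non-abelian composition
factors can be reached from $G$ by following the table. By induction on $|G|$,
the table gives all the simple sections of each of its entries. Its $72$
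entries are the groups of Theorem~\ref{sections}, so that theorem is proved.
All later assertions that one simple group is not involved in another refer to
this table.

\begin{table}
\caption{Simple sections}\label{tab}
\footnotesize
\[\begin{array}{l|l}
\MM&\BB,\Fi_{24}',\Co_1,\O_{10}^+(2),\O_8^-(3),\L_2(29),\L_2(41),\L_2(71)\\
\BB&\Esix,\Fi_{23},\Co_2,\Th,\HN,\L_3(5),\L_2(31),\L_2(49)\\
\Fi_{23}&\Fi_{22},\O_8^+(3),\S_8(2),\Mat_{23},A_{12},\L_2(23)\\
\Fi_{22}&\U_6(2),\O_7(3),\O_8^+(2),\Tits,A_{10},\Mat_{12}\\
\Th&\Dfour,\L_5(2),\U_3(8),G_2(3),A_9,\L_2(19)\\
\Suz&G_2(4),\U_4(3),\U_5(2),\Mat_{12},\L_3(3),\L_2(25)
\end{array}\]
\[\begin{array}{l|l@{\qquad}l|l}
\Fi_{24}'&\Fi_{23},\O_{10}^-(2),\He,\Mat_{24}&\Mat_{24}&\Mat_{23},\Mat_{12},\L_2(23)\\
\Co_1&\Co_2,\Co_3,\Suz,\Mat_{24},\O_8^+(2)&\Mat_{23}&\Mat_{22},A_8,\Mat_{11}\\
\Co_2&\U_6(2),\McL,\HS,\Mat_{23}&\Mat_{22}&\L_3(4),A_7,\L_2(11)\\
\Co_3&\McL,\HS,\Mat_{23},\Mat_{12},\S_6(2)&\Mat_{12}&\Mat_{11}\\
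\HN&A_{12},\HS,\U_3(8),\U_4(2)&\Mat_{11}&A_6,\L_2(11)\\
\McL&\U_4(3),\Mat_{22},\U_3(5),A_8,\Mat_{11}&\He&\S_4(4),\L_3(4),A_7\\
\HS&\Mat_{22},\U_3(5),A_8,\Mat_{11}&\J_2&\U_3(3),A_6\\
\Esix&\Fi_{22},F_4(2),\O_{10}^-(2),\U_3(8)&\Dfour&\U_3(3),\L_2(8)\\
F_4(2)&\S_8(2),\Dfour,\Tits,\L_4(3)&\Tits&\L_3(3),\L_2(25),A_6\\
G_2(4)&\J_2,\U_3(4),\L_3(4),\L_2(13)&\O_{10}^+(2)&\S_8(2),\L_5(2)\\
G_2(3)&\U_3(3),\L_3(3),\L_2(8),\L_2(13)&\O_{10}^-(2)&\S_8(2),A_{12},\U_5(2)\\
\S_8(2)&\O_8^\pm(2),\S_4(4),A_{10},\L_2(17)&\O_8^+(2)&\S_6(2),A_9\\
\S_6(2)&\U_4(2),A_8,\U_3(3),\L_2(8)&\O_8^-(2)&\S_6(2),\L_2(16)\\
\O_7(3)&\U_4(3),\L_4(3),G_2(3),\S_6(2),A_9&\O_8^+(3)&\O_7(3),\O_8^+(2)\\
\U_6(2)&\U_5(2),\U_4(3),\S_6(2),\Mat_{22}&\O_8^-(3)&\O_7(3),\L_2(81)\\
\U_4(3)&\L_3(4),\U_4(2),\U_3(3),A_7&\S_4(4)&\L_2(16),A_6\\
\U_5(2)&\U_4(2),\L_2(11)&\L_4(3)&\L_3(3),\U_4(2)\\
A_{12}&A_{11},\Mat_{12}&\L_5(2)&A_8\\
A_{11}&A_{10},\Mat_{11}&\U_3(8)&\L_2(8)\\
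A_{10}&A_9&\U_3(3)&\L_2(7)\\
A_9&A_8,\L_2(8)&\L_2(49)&A_5,\L_2(7)\\
A_8,\U_3(5)&A_7&\U_4(2),\L_2(81)&A_6\\
A_7,\L_3(4)&A_6,\L_2(7)&&
\end{array}\]
\[\begin{array}{l|l}
A_6,\L_3(5),\U_3(4),\L_2(q)\ (q=11,16,19,25,29,31,41,71)&A_5\\
A_5,\L_3(3),\L_2(q)\ (q=7,8,13,17,23)&\mbox{none}
\end{array}\]
\end{table}

\subsection{Known facts about the Monster}
We use the following (see \cite{Atlas,Conway,oddlocals,MSh}). Here $\chi$ is
the character of degree $196883$.
\begin{itemize}
\item[(M1)] The centralizers of elements of classes $2A$, $2B$, $3A$, $3B$,
$3C$ are $2.\BB$, $2^{1+24}.\Co_1$, $3.\Fi_{24}'$, $3^{1+12}.2.\Suz$ and
$3\times\Th$. We have $\chi(2A)\ne\chi(2B)$, and $-13\le\chi(g)\le275$ for $g$
of order $4$.
\item[(M2)] There is no pure $2A$-type $2^3$, and a pure $2A$-type $2^2$ has
centralizer $2^2.\Esix$. The product of two $2A$-elements has order at most
$6$. If the product is a $2B$-element $u$, then both factors lie in
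$O_2(C_\MM(u))$. An element of order $4$ with square in $2A$ maps to an
involution of $\BB$ with centralizer $(2^2\times F_4(2)){:}2$, and this
involution lies in the $2^2$.
\item[(M3)] In $2.\BB$, a $3A$-element has centralizer $3\times2.\Fi_{22}.2$,
a $3B$-element has centralizer of order prime to $7$, and there are no
$3C$-elements. As $\Th<2.\BB$, there is no pure $3C$-type $3^2$.
\item[(M4)] (Norton \cite[Section 4]{Anatomy1}.) There are eight classes of
$A_5$, with the following types and centralizers.
\[\begin{array}{ll@{\qquad}ll}
(2A,3A,5A)&A_{12}&(2B,3C,5A)&2^{1+4}.(A_4\times A_5)\\
(2A,3C,5A)&\U_3(8){:}3&(2B,3C,5B)&D_{10}\\
(2B,3A,5A)&2.\Mat_{22}.2&(2B,3B,5B)&S_3\\
(2B,3B,5A)&\Mat_{11}&(2B,3B,5B)&2
\end{array}\]
The $S_3$ is the centralizer of $\Th$, so contains $3C$-elements. In the
$A_{12}$, cycle types $2^2$ and $2^6$ lie in $2A$, and $2^4$ lies in $2B$.
\item[(M5)] In the subgroup $N=E.\O_8^-(3)$, where $E=3^8$ is the natural
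module, the non-zero singular vectors of $E$ lie in $3B$ and the non-singular
vectors lie in $3A$. If $y\in E$ is non-singular, then $C_N(y)/\gen y$ is the
maximal subgroup $3^7.\O_7(3)$ of $\Fi_{24}'$.
\end{itemize}

\begin{lemma}\label{three}
Let $H<\MM$ be quasisimple, and let $y\in Z(H)$ have order $3$. Then $H/Z(H)$
is involved in $\Fi_{24}'$ or $\Suz$, and in $\Suz$ if $|Z(H)|$ is even. If
$7$ divides $|H|$, then $H$ centralizes no $2A$-element.
\end{lemma}
\begin{proof}
As $y\in H'$, the group $\gen y$ is not a direct factor of any overgroup of
$H$. So $y\notin3C$, and by (M3) a $2A$-element can centralize $H$ only if
$y\in3B$ and $7\nmid|H|$. If $y\in3B$, then $H/Z(H)$ is involved in $\Suz$. If
$y\in3A$ and $Z(H)$ contains an involution, then that involution is in $2B$,
and $H\le2^{1+12}.3^2.\U_4(3).2$. Finally $\U_4(3)$ is involved in $\Suz$.
\end{proof}

\begin{lemma}\label{twoA}
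A $2A$-element is neither the central involution of a subgroup
$4\circ\SL_2(3)$, nor the eighth power of an element of order $16$.
\end{lemma}
\begin{proof}
Pass to the centralizer $(2^2\times F_4(2)){:}2$ in (M2). In the first case the
image $A_4$ of $\SL_2(3)$ lies in $F_4(2)$, and its involutions lift to
elements of order $4$. But every involution of $F_4(2)$ lies in a subgroup
$\S_8(2)$, which has trivial multiplier. In the second case the central
involution of $(2^2\times F_4(2)){:}2$ would be a fourth power, whereas all
fourth powers lie in $F_4(2)$.
\end{proof}

\subsection{The $2B$-centralizer}
Fix $z\in2B$, and write $C=C_\MM(z)$ and $Q=O_2(C)$. Identify $V=Q/\gen z$
with $\Lambda/2\Lambda$, where $\Lambda$ is the Leech lattice. Commutators in
$Q$ are given by the inner product modulo $2$, and the elements of order $4$
lie over the vectors of norm $6$. The group $C/\gen z$ is the full preimage of
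$\Co_1$ in $\mathrm{Aut}\,Q$. For a perfect subgroup $H\le C$, let $H_0$ be the
derived group of the preimage of $HQ/Q$ in $\Co_0=2.\Co_1$.

Let $\phi$ be the character of $\Co_0$ on $\Lambda$. We need these values.
\[\begin{array}{l|cccc}
\mbox{order}&3&4&5&7\\\hline
\phi&-12,\ 6,\ -3,\ 0&|\phi|\le8&-6,\ 4,\ -1&-4,\ 3
\end{array}\]
The four classes of elements of order $3$ lift to $\MM$-classes $3B$, $3A$,
$3B$, $3C$ respectively. Those of trace $-12$ have centralizer $6.\Suz$ in $C$.
Non-central involutions have trace $\pm8$ or $0$, and those of trace $0$ form
one class. No non-trivial element fixes a subspace of dimension greater than
$16$.

If $g\in C$ fixes $v\in V$, define a sign $\eps_g(v)$ by $x^g=\eps_g(v)x$,
where $x\in Q$ lies over $v$ and $z$ is written as $-1$. The part of the
$196883$-dimensional module on which $z$ acts as $-1$ is a tensor product
$24\otimes4096$ (see \cite{Conway}). Here the second factor is a real
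representation of the fibre product of $C$ and $\Co_0$, with character $\psi$
say, which extends the faithful irreducible representation of $Q$. Thus, for
either lift of $gQ$ to $\Co_0$,
\begin{equation}\label{psi}
\chi(g)-\chi(zg)=2\phi(g)\psi(g),\qquad \psi(g)^2=\sum_{v\in C_V(g)}\eps_g(v).
\end{equation}
So $\psi(g)$ is $\pm2^{d/2}$ if the character $\eps_g$ is trivial, and $0$
otherwise, where $d=\dim C_V(g)$. Also $d$ is even, since
$\Co_1<\Omega^+_{24}(2)$.

\begin{lemma}\label{easy}
{\rm(a)} If $i\in\Co_0$ satisfies $i^2=-1$, then no involution of $C$ maps to
$\pm i$.

{\rm(b)} If a perfect subgroup of $\Co_0$ has an absolutely irreducible
constituent of degree $20$ on $\Lambda$, then its image in $\Co_1$ has trivial
centralizer.
\end{lemma}
\begin{proof}
(a) On $V$ the kernel and image of $1+i$ coincide, so all the involutions of
$C/\gen z$ over $\pm i$ are conjugate. There is one class of such $\pm i$ in
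$\Co_1$, and it is represented in $6.\Suz<C$ by an element with square $z$.

(b) An element which centralizes a perfect group modulo $-1$ centralizes it.
It therefore acts as $\pm1$ on a $20$-dimensional subspace, and so is $\pm1$.
\end{proof}

\section{Strategy}
A quasisimple subgroup of $\MM$ covers one of the groups in Table~\ref{tab}.
Most of the covers that do occur can be seen in known subgroups. The exception
is $\SL_2(23)$, which we construct in Section~\ref{SL223}.

Most of the covers that do not occur contain one of a few small groups, and we
eliminate these first. In Section~\ref{frame} we compute the signs $\eps_t$ for
certain coordinate permutations $t$. This is used in Section~\ref{double} for
$2.A_8$, which we treat alongside $\Sp_4(3)$, and in Section~\ref{L34} for the
covers of $\L_3(4)$. Section~\ref{G23} deals with $3.G_2(3)$, and
Section~\ref{five} with five simple groups. The cases are put together in
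Section~\ref{finale}.

\section{Finding $\SL_2(23)$}\label{SL223}
We first write $\Lambda$ as a module for $\ZZ[(1+\sqrt{-23})/2]$. This
construction is due to Chapman \cite{Chapman}, but we include the short
verification.

Let $G=\SL_2(23)$ act monomially on an orthonormal basis $e_1,\ldots,e_{24}$,
by inducing the quadratic character of a Borel subgroup. Then $G$ commutes with
the skew Paley matrix $W$, which satisfies $W^2=-23$. Put $\alpha=(1+W)/2$. Its
adjoint is $\bar\alpha=1-\alpha$, and $\alpha\bar\alpha=6$. As $2\alpha$ is a
Hadamard matrix, $\alpha$ preserves the root lattice $D=D_{24}$. So
$L=D+\ZZ\alpha e_1$ is an even unimodular lattice invariant under $G$ and
$\alpha$. Modulo $2$, the maps $\alpha$ and $\bar\alpha$ are complementary
idempotents with totally singular images. Hence $L'=2L+\alpha L$ becomes even
unimodular when norms are halved.

Now $L'$ is spanned by $2D$, $2\alpha e_1$, $\alpha D$ and $\alpha e_1-6e_1$.
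Its non-integral vectors have norm at least $6$. Its integral vectors reduce
modulo $2$ into the binary code of the Paley--Hadamard matrix, which is the
Golay code. So a vector of norm $4$ would be $\pm2e_j$, and this has odd inner
product with $\alpha e_1-6e_1$, so is not in $L'$. Therefore $L'/\sqrt2$ has no
roots, and is the Leech lattice.

We have embedded $G$ in $\Co_0$, with centre $\gen{-1}$, in such a way that $V$
is the direct sum of the totally singular $G$-submodules $\alpha V$ and
$\bar\alpha V$. Choose subgroups of $Q$ which map isomorphically onto these two
subspaces. Every isometry preserving both subspaces is induced by a unique
automorphism of $Q$ preserving both subgroups. Thus $G/\gen{-1}$ lifts to a
subgroup $\L_2(23)$ of $C/\gen z$. Its involutions come from elements of $G$
with square $-1$, so by Lemma~\ref{easy}(a) its preimage in $C$ does not split.
This gives the following.

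\begin{theorem}\label{have23}
The Monster contains $\SL_2(23)$.
\end{theorem}

\section{Lifting coordinate permutations}\label{frame}
From now on $\Lambda$ has its usual coordinates, in which the inner product is
$\frac18\sum x_jy_j$.

\begin{lemma}\label{perm}
Let $X<\Co_0$ be isomorphic to $A_8$, $\L_3(4)$ or $\Mat_{22}$, with fixed
sublattice of rank at least $3$, $4$ or $3$ respectively. Then $X$ is conjugate
to a group of coordinate permutations with orbits $1+8+15$, $1+1+1+21$ or
$1+1+22$ respectively.
\end{lemma}
\begin{proof}
Either $X$ lies in a conjugate of the monomial group $2^{12}{:}\Mat_{24}$, or
its fixed lattice is an $\mathcal S$-lattice in the sense of Curtis
\cite{Curtis} (see \cite[Proposition 3.1]{HM}). The pointwise stabilizers of
$\mathcal S$-lattices are $\U_4(3)$ and $\U_3(5)$ in rank $3$, and have order
prime to $7$ in larger rank. So $X$ is monomial.

The orbit lengths on coordinates follow from the permutation degrees of $X$,
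since elements of orders $7$ and $3$ in $\Mat_{24}$ fix three and at most six
points. All point stabilizers in $X$ are perfect. Hence $X$ is conjugate to a
permutation group by a sign change on some set, whose coset in the Golay cocode
must be $X$-invariant. No sextet is fixed by an element of order $7$. So this
coset contains a unique set of size at most $3$, which consists of fixed points
of $X$. Adding this set, we may take the sign change to lie in $\Co_0$.
\end{proof}

\begin{lemma}\label{signs}
Suppose $H<C$ and $H\cap Q\le\gen z$, and that $H_0$ is one of the groups $A_8$
and $\L_3(4)$ of Lemma~\ref{perm}, with $H$ perfect. Let $g\in H$ map to an
involution $t\in H_0$, of cycle type $2^2$ in the case of $A_8$. Then
$\chi(g)\ne\chi(zg)$.
\end{lemma}
\begin{proof}
The group $X=H_0$ acts on $Q$. The permutation $t$ fixes an octad $O$
pointwise, and $\phi(t)=8$. By \eqref{psi} it is enough to show that $\eps_t$
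is trivial. The fixed lattice $\Lambda^t$ maps onto $C_V(t)$, so we regard
$\eps_t$ as a character of $\Lambda^t$. We use two rules.
\begin{itemize}
\item[(i)] $\eps_t(v)=1$ if the stabilizer of $v$ in $X$ is perfect, because
the sign is a character of this stabilizer.
\item[(ii)] $\eps_t(v+v^t)=1$ for all $v\in\Lambda$. Indeed $t$ maps $xx^t$ to
$x^tx$, and $(v,v^t)$ is even because $v-v^t$ lies in a copy of $\sqrt2E_8$.
\end{itemize}
Let $\infty$ be a point fixed by $X$. By (i), $\eps_t$ is trivial on
$(-3,1^{23})$, with $-3$ in position $\infty$, and on $4e_\infty\pm4e_j$ for
$j\in O$. By (ii) it is then trivial on each $4e_j+4e_{j^t}$, so on all of
$\Lambda^t\cap4\ZZ^{24}$. It remains to consider the character
$D\mapsto\eps_t(2\sum_{j\in D}e_j)$ of the group of $t$-invariant Golay
codewords. This is trivial on the full set, by (i), and on the words $D+D^t$,
by (ii).

Recall that $t$ acts as a translation on the affine $4$-space complementary to
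$O$. The map $D\mapsto D\cap O$ takes the $t$-invariant codewords onto a Hamming
code on $O$, with kernel the $16$ words $D+D^t$. Each of the $14$ tetrads of
this code is cut out by a $t$-invariant octad. So we have a character of the
Hamming code modulo $O$. Such characters correspond naturally to translations
of the affine $3$-space $O$ whose planes are these tetrads.

If $X=\L_3(4)$, then every octad through $\infty$ has stabilizer $2^4{:}A_5$,
$A_6$ or $\L_3(2)$. By (i) the character is trivial on the tetrads through
$\infty$, and so is trivial. If $X=A_8$, take $t=(12)(34)$ on the orbit of
length $8$. Our translation commutes with $(567)$, whose fixed points in $O$
are $8$ and $\infty$. It also commutes with $(568)$, whose fixed points in $O$
are $7$ and $\infty$. So it fixes $\infty$, and is trivial.
\end{proof}

\section{Eliminating $2.A_8$ and $\Sp_4(3)$}\label{double}
Suppose that $H<\MM$ is one of these two groups. Both contain
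$4\circ\SL_2(3)$ with the same central involution as $H$. By Lemma~\ref{twoA}
we may assume that $Z(H)=\gen z$. Then $H_0$ is either $H/\gen z$, or a copy of
$H$ containing $-1$.

\subsection{The case $H_0\cong A_8$}
The rational sums of Galois conjugate irreducible characters of $A_8$, of degree
at most $24$, have degrees $1,7,14,20,21$. Their values on a $7$-cycle are
$1,0,0,-1,0$, and on a $3$-cycle $1,4,-1,5,6$. The permitted traces force
$\phi=1+1+1+7+14$. By Lemmas~\ref{perm} and~\ref{signs}, a lift $g\in H$ of
$(12)(34)$ has $\chi(g)\ne\chi(zg)$. But $g$ and $zg$ are conjugate in $2.A_8$.

\subsection{The case $H_0\cong2.A_8$}
Here $\phi$ is three times the spin character of degree $8$, as the faithful
characters of degree $24$ are irrational. So the $3$-cycles lift to elements of
trace $-12$, and $s=(12)(34)(56)(78)$ lifts to an involution of trace $0$. Such
an involution is conjugate to the sign change on a dodecad, and the vector
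$(-3,1^{23})$ shows that $(v,v^s)$ is odd for some $v\in\Lambda$. We shall prove
that $(v,v^s)$ is always even. For the rest of this subsection we work in $V$.

Put $a=(12)(34)$, $b=(56)(78)$, $y_1=(123)$ and $y_2=(567)$, and let $A$ be the
four-group on $\{1,2,3,4\}$. The preimages of $\gen{a,y_1}$ and $\gen{b,y_2}$ in
$H_0$ span two commuting copies of the Hurwitz quaternions. It follows that:
\begin{itemize}
\item $(v,v^a)=(v,v^b)=0$ for all $v$;
\item $P=V(1+a)$ is totally singular, and is unchanged if $a$ is replaced by
another involution of $A$;
\item $\beta=1+b$ commutes with $y_1$ and satisfies $\beta y_2=y_2^{-1}\beta$.
\end{itemize}
Also $V=V_+\oplus V_-$, where $V_\pm=C_V(y_1y_2^{\pm1})$, and $\beta$ maps
$V_\pm$ into $V_\mp$.

Now $A_8=H/\gen z$ acts on $Q$. The preimage $\hat P$ of $P$ is elementary
abelian. It is centralized by $A$, since $(xx^a)^a=x^ax=xx^a$ for $x\in Q$. We
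have $\hat P=\gen z\times[\hat P,y_1]$, and this decomposition is preserved by
$y_1$, $y_2$ and $b$. For $c\in A$, and $x\in Q$ over $v$, let
$q_c(v)\in\FF_2$ be the $\gen z$-component of $x^{-1}x^c\in\hat P$. Then
\[q_{cc'}=q_c+q_{c'},\qquad q_a(v+w)=q_a(v)+q_a(w)+(v+v^a,w),\qquad
q_{c^g}(v^g)=q_c(v)\]
for $g\in\gen{y_1,y_2,b}$.

Take $v\in V_\pm$. Since $y_1y_2^{\pm1}$ fixes $v$ and cycles the involutions
of $A$, the three values $q_c(v)$ are equal. Their sum is zero, so $q_a$
vanishes on $V_+$ and on $V_-$. Hence $q_a(v)$, $q_a(v\beta)$ and
$q_a(v+v\beta)=q_a(v^b)=q_a(v)$ are all zero, and
\[0=(v+v^a,v+v^b)=(v^a,v^b)=(v,v^s).\]
The map $v\mapsto(v,v^s)$ is additive, so it vanishes on $V$. This is the
required contradiction.

\subsection{The case $H_0\cong\Sp_4(3)$}
Let $\theta$ be the sum of the two characters of $\Sp_4(3)$ of degree $4$. The
only rational character of degree $24$ with all constituents faithful is
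$3\theta$. But $\theta$ takes the value $4$ on an element of order $4$, and
$\phi$ cannot take the value $12$ on such an element.

\subsection{The case $H_0\cong\U_4(2)$}
The relevant non-trivial rational characters of $\U_4(2)$ are as follows, with
the class names of that group.
\[\begin{array}{c|rrrrrr}
&3AB&3C&3D&4A&5A&9AB\\\hline
6&-3&3&0&2&1&0\\
5+\overline5&1&-2&4&2&0&1\\
15a&6&3&0&3&0&0\\
15b&-3&0&3&-1&0&0\\
20&2&5&-1&0&0&-1\\
10+\overline{10}&-7&2&2&4&0&-1\\
24&6&0&3&0&-1&0
\end{array}\]
The permitted traces of elements of orders $3$ and $5$ leave three
possibilities for $\phi$, namely
\[4\cdot1+10+\overline{10},\qquad3\cdot1+6+15b,\qquad
2\cdot1+2\cdot6+5+\overline5.\]
These agree on elements of odd order, and take the value $4$ or $8$ on $4A$.
Now $\psi$ restricts to a character of $H$ on which $z$ acts as $-1$. If $g$ has
odd prime power order $p^k$, then $d$ is the rank of its fixed lattice, and
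$\psi(g)\equiv4096\pmod p$. So on elements of odd order we have:
\[\begin{array}{c|rrrrrr}
&1A&3AB&3C&3D&5A&9AB\\\hline
\mbox{number}&1&80&240&480&5184&5760\\
\phi&24&-3&6&6&4&3\\
\psi&4096&-8&64&64&16&4\\
\theta&8&-1&-4&2&-2&-1
\end{array}\]
Their contribution to $25920\langle\psi,\theta\rangle$, written as a sum over
$\U_4(2)$, is $-155520$.

The lifts of involutions are conjugate to their negatives, so $\psi$ vanishes
on them. It then vanishes over elements of order $6$, where it is divisible by
$3$. Also $\theta$ vanishes over $4B$. The $540$ elements of $4A$ lift to
elements of order $4$ with $|\theta|=4$. For these, \eqref{psi} and (M1) give
$8|\psi|\le288$, so $|\psi|\le32$. The $4320$ elements of order $12$ have
$|\theta|=1$, and $|\psi|\le8$ because their fourth powers lie in $3AB$. Thus
\[25920\langle\psi,\theta\rangle\le-155520+540\cdot4\cdot32+4320\cdot8<0,\]
which is impossible. The four cases together give the following.

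\begin{theorem}\label{nodouble}
The Monster contains neither $2.A_8$ nor $\Sp_4(3)$.
\end{theorem}

\section{The covers of $\L_3(4)$}\label{L34}
\subsection{Finding a centralizing involution}
\begin{lemma}\label{descent}
Every subgroup $\L_3(4)$ or $3.\L_3(4)$ of $\MM$ centralizes a $2B$-element.
\end{lemma}
\begin{proof}
Let $G$ run through $\He$, $\HN$, $\Fi_{22}$, $\Fi_{23}$, $\Fi_{24}'$, $\Esix$,
$\BB$, $\MM$, in this order. We claim that any subgroup $K$ of $G$ of either
type centralizes an involution of $G$. The maximal subgroups of these groups
which involve $\L_3(4)$ are of five kinds.
\begin{enumerate}
\item Those with a normal subgroup of order $2$ or $4$, and those in which $K$
must centralize a direct factor of even order of a normal subgroup, such as
$S_5\times\Mat_{22}{:}2$. Here the claim is clear.
\item Those whose derived series ends in an earlier group of the list, or in
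$3.\Fi_{24}'$. Here it follows by induction.
\item The groups $2^{10}{:}\Mat_{22}$, $2^{11}.\Mat_{23}$ and
$2^{11}.\Mat_{24}$. Here $K$ maps onto a conjugate of $\Mat_{21}$, which fixes a
non-zero vector of the normal $2$-group.
\item Those in which $K$ would map non-trivially to $\O_7(3)$ or
$\O_8^\pm(3)$. This is impossible. In characteristic $3$, the non-trivial
irreducible modules for $\L_3(4)$ have degree at least $15$, and the faithful
ones for $2.\L_3(4)$ have degree $6$ or at least $10$. So neither group acts
faithfully in dimension $8$ with its centre acting by scalars.
\item The group $3^{1+12}.2.\Suz{:}2$. Here $6.\Suz$ would contain $\L_3(4)$ or
$3.\L_3(4)$. But $6.\Suz$ has a faithful character of degree $12$, and these
groups do not.
\end{enumerate}
This proves the claim.

Now let $K<\MM$, and suppose that $K$ centralizes no $2B$-element. Then it
centralizes a $2A$-element, so $K\cong\L_3(4)$ by Lemma~\ref{three}. Since
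$\L_3(4)$ is not involved in $F_4(2)$, (M2) shows that $C_\MM(K)$ has no element
of order $4$. Applying the claim to $\BB$ gives a pure $2A$-type $2^2$ in
$C_\MM(K)$. Applying it to $\Esix$ then gives a pure $2A$-type $2^3$, contrary
to (M2).
\end{proof}

\subsection{Working in the $2B$-centralizer}
\begin{lemma}\label{twocases}
If $H<C$ is a cover of $\L_3(4)$, then one of the following holds.
\begin{itemize}
\item[(i)] $Z(H)\le Q$, and $H_0$ is conjugate to the permutation group
$\Mat_{21}$, with $\phi=4\cdot1+20$.
\item[(ii)] $H\cong6.\L_3(4)$, and its central elements of order $3$ have trace
$-12$.
\end{itemize}
\end{lemma}
\begin{proof}
For the covers of $\L_3(4)$, the non-trivial sums of Galois conjugate
irreducible characters of degree at most $24$ are $20$ for $\L_3(4)$,
$10+\overline{10}$ for $2.\L_3(4)$, and $6+\overline6$ for $6.\L_3(4)$. If
$\phi=4\cdot1+20$, then (i) holds by Lemma~\ref{perm}. The character
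$4\cdot1+10+\overline{10}$ gives an involution of trace $-16$, and
$12\cdot1+6+\overline6$ gives an element of order $7$ and trace $10$.

So in the remaining case $\phi$ has four constituents of degree $6$, and $Z(H)$
contains an element of order $3$ and trace $-12$. Then $H<6.\Suz$. The only
involution centralizer in $\Suz$ which involves $\L_3(4)$ is
$(2^2\times\L_3(4)){:}2$, so $O_2(Z(H))\le\gen z$. We saw above that
$3.\L_3(4)$ is not in $6.\Suz$, so (ii) holds.
\end{proof}

\begin{theorem}\label{L34thm}
A cover of $\L_3(4)$ in $\MM$ is isomorphic to $2.\L_3(4)$, $2^2.\L_3(4)$ or
$6.\L_3(4)$. Moreover, $\MM$ does not contain $4.\Mat_{22}$, or any cover of
$\U_4(3)$ with centre of order $6$.
\end{theorem}
\begin{proof}
Suppose first that $H$ is $4.\Mat_{22}$, or a cover of $\L_3(4)$ with a central
element of order $4$. Let $x\in Z(H)$ have order $4$. As $\L_3(4)$ is not
involved in $F_4(2)$, we may assume $x^2=z$. Case (i) of Lemma~\ref{twocases}
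applies to the cover of $\L_3(4)$ in $H$, so $x\in Q$ by Lemma~\ref{easy}(b).
Then $H_0$ fixes the pair $\pm v$ of vectors of norm $6$ under $x$, so fixes
$v$. In the case of $\Mat_{22}$ it follows that $H_0\cong\Mat_{22}$ and
$\phi=3\cdot1+21$.

In both cases Lemma~\ref{perm} lets us take $H_0$ to be a permutation group
fixing a point $\infty$, and $v=(a,b,c,d^{21})$ with $a^2+b^2+c^2+21d^2=48$. The
only even solutions are $(\pm4,\pm4,\pm4,0^{21})$, which are not in $\Lambda$.
So $v$ has odd coordinates, and $x$ does not commute with the elements of $Q$
over $8e_\infty$. But $H$ centralizes these elements, since it is perfect and
fixes their image in $V$. This is a contradiction.

Next let $H$ be a cover of $\L_3(4)$ with $|Z(H)|$ divisible by $6$. By
Lemma~\ref{three} we may assume $H<C$, and then $H\cong6.\L_3(4)$ by
Lemma~\ref{twocases}.

Now let $|Z(H)|$ be odd. By Lemmas~\ref{descent} and~\ref{twocases} we may
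assume that $H\cong\L_3(4)$ is as in case (i). Its involutions are all
conjugate and it contains $2^4$, so they lie in $2B$. By Lemma~\ref{signs},
$zt\in2A$ for every involution $t\in H$. Let $u$ be a central involution of a
Sylow $2$-subgroup $P$ of $H$. For any other involution $t\in P$, the
$2A$-elements $zt$ and $ztu$ have product $u$. By (M2), $zt$ lies in the
extraspecial group $O_2(C_\MM(u))$. Since $P$ is generated by involutions, this
gives $P'\le\gen u$. But $|P'|=4$.

Finally let $H$ be a cover of $\U_4(3)$ with centre of order $6$. Again we may
assume $Z(H)=\gen{yz}$, with $y$ of order $3$. By Lemma~\ref{easy}(b), the cover
of $\L_3(4)$ in $H$ is not as in case (i). So $y$ has trace $-12$, and
$H<6.\Suz$. This gives $\U_4(3)<\Suz$, whereas the only maximal subgroup of
$\Suz$ involving $\U_4(3)$ is the non-split extension $3.\U_4(3).2$.
\end{proof}

\section{Eliminating $3.G_2(3)$ and $3.\O_7(3)$}\label{G23}
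Suppose that $H<\MM$ is one of these groups, with centre $\gen y$. As $G_2(3)$
is not involved in $\Suz$, we have $y\in3A$. The maximal subgroups of
$\Fi_{24}'$ which involve $G_2(3)$ are
\[\Fi_{23},\quad(3\times\O_8^+(3){:}3){:}2,\quad2.\Fi_{22}{:}2,\quad
(3^2{:}2\times G_2(3)).2,\quad3^7.\O_7(3).\]
The first two cannot contain $H/\gen y$, because the multipliers of $\Fi_{23}$
and $\O_8^+(3)$ have order prime to $3$. In the next two, $H$ would centralize
an involution. This would lie in $2A$, as $G_2(3)$ is not involved in $\Co_1$,
contrary to Lemma~\ref{three}. So in the notation of (M5) we have $H<C_N(y)$ and
$H\cap E=\gen y$. Passing to a subgroup, we may assume that
$H/\gen y\cong G_2(3)$, acting naturally on $y^\perp$. We shall find a pure
$3C$-type $3^2$ in $H$.

\subsection{Choosing an element of order $3$}
The involutions of $H$ are all conjugate, and $H$ contains $2^3$, so we may
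assume $z\in H$. Then $[E,z]$ is a $4$-space of plus type, and $R=C_E(z)$ is a
$4$-space of minus type. The centralizer of $z$ in $G_2(3)$ contains a central
product of two root subgroups $\SL_2(3)$, which induces $\Omega_4^+(3)$ on
$[E,z]$. One factor acts non-trivially on $R$, where its elements of order $3$
have Jordan blocks of sizes $3$ and $1$. These elements are transvections in a
subgroup $\L_3(3)$ of $G_2(3)$, which lifts to $H$ since its multiplier is
trivial. So one of them lifts to an element $x\in C_H(z)$ of order $3$, lying in
a $3^2$ whose non-trivial elements are all conjugate to $x$.

The group $C_N(z)/R$ contains $\Omega_4^+(3)\times\Omega_4^-(3)$. The preimage
of $O_2(\Omega_4^+(3))$ is $R\times T$, where $T\cong2^{1+4}$ has centre
$\gen z$. The preimage of $\Omega_4^-(3)$ is a perfect group $J=R.A_6$. The
groups $T$ and $J$ normalize each other and meet trivially, so they commute.
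The element $x$ normalizes $R$ and $T$, and its fixed space on $T/\gen z$ has
dimension $2$.

\subsection{Identifying its class}
Lift $R\gen x$ isomorphically to $\Co_0$. By (M5), the $60$ non-singular vectors
of $R$ have trace $6$. The $20$ non-zero singular vectors have a common trace
$\tau\in\{-12,-3\}$. The rank of the fixed lattice $L=\Lambda^R$ is
$(24+360+20\tau)/81$, so $\tau=-3$ and the rank is $4$.

The orbits of $J$ on the non-trivial characters of $R$ have lengths $20$, $30$
and $30$. So the $20$-space $L^\perp$ affords each of the $20$ singular
characters once, and is absolutely irreducible for $J_0$. By
Lemma~\ref{easy}(b) we have $T\le Q$. Comparing orders gives
$T/\gen z=C_V(R)=L/2L$. Therefore $x$ fixes a sublattice of rank $2$ in $L$,
and has trace $1$ on $L$.

The element $x$ fixes just two of the $20$ singular characters, and these are
complex conjugate. So its trace on $L^\perp$ is $2$ or $-1$, and $\phi(x)$ is
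$3$ or $0$. The value $3$ does not occur, so $\phi(x)=0$ and $x\in3C$. This
contradicts (M3), and establishes the next result.

\begin{theorem}\label{notriple}
The Monster contains neither $3.G_2(3)$ nor $3.\O_7(3)$.
\end{theorem}

\section{Eliminating five simple groups}\label{five}
\begin{theorem}\label{nosimple}
None of $\J_2$, $F_4(2)$, $\L_2(81)$, $\L_3(5)$, $\L_5(2)$ embeds in $\MM$.
\end{theorem}
\begin{proof}
Suppose that $H<\MM$ is one of these groups.

\emph{The case $\J_2$.} Here $H$ lies in a conjugate of $5^{1+6}{:}2.\J_2{:}4$,
$3^{1+12}.2.\Suz{:}2$ or $C$. The first is impossible as $2.\J_2$ does not
split. The second would give $\J_2<6.\Suz$, but $\J_2$ has no non-trivial
character of degree less than $14$. In the third, $H_0\cong2.\J_2$, because the
characters of $\J_2$ of degrees $14$ and $21$ are irrational. Some involution of
$H$ then lifts to an element of $H_0$ with square $-1$, contrary to
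Lemma~\ref{easy}(a).

\emph{The case $F_4(2)$.} Here $H$ lies in $2.\BB$, and then in the preimage of
$(2^2\times F_4(2)){:}2$ or in $2^2.\Esix$. Every $F_4(2)$ in $\Esix$
centralizes an outer involution \cite{E6}. So in either case $H$ centralizes a
group of order $8$. Each long or short root element of $H$ lies in a $2^3$ of
conjugates of itself, so is in $2B$.

Take $\Sp_4(2)\times\Sp_4(2)\cong S_6\times S_6$ inside $\S_8(2)<H$. The two
factors are conjugate, and all their odd involutions are root elements. An
$A_5$ in the first factor centralizes the direct product of the second factor
and a group of order $8$. By (M4) its centralizer is $A_{12}$, since an element
of order $5$ in $2.\Mat_{22}.2$ or $\Mat_{11}$ has centralizer of order $20$ or
$5$. So the even involutions of both factors lie in $2A$. In $A_{12}$, this
forces the second $A_6$ to move just six points. The odd involutions of the
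second $S_6$ then have cycle types $2^2$ and $2^4$, or $2^4$ and $2^6$. Either
way some of them lie in $2A$, a contradiction.

\emph{The case $\L_2(81)$.} As $41$ divides $|H|$, we may assume $H<N$. Then $H$
acts on $E=\FF_9^4$ as $\Omega_4^-(9)$, and the quadratic form over $\FF_3$ is
the trace of the form over $\FF_9$. Choose $v$ whose norm is non-zero and has
trace zero. Its stabilizer $\Omega_3(9)\cong A_6$ centralizes $\FF_9v$, which
contains both $3A$- and $3B$-elements by (M5).

The involutions of $H$ are in $2B$, since $H$ contains $D_{82}$. The elements of
order $3$ in this $A_6$ are all conjugate in $H$, so by (M3) they are not in
$3C$. By (M4), an $A_5$ in the $A_6$ has centralizer $2.\Mat_{22}.2$,
$\Mat_{11}$, $S_3$ or $2$. None of these has two classes of elements of order
$3$.

\emph{The case $\L_3(5)$.} Suppose $H<P.(2\times\L_3(5))$, where $P=5^{3+3}$.
Let $s$ be an involution over the central $2$. It does not centralize a Sylow
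$5$-subgroup of $\MM$, so it inverts $P/P'$ and centralizes $P'$. The first
cohomology of $\SL_3(5)$ on its natural module is zero \cite{Higman}, so all
complements to $P/P'$ in $(P/P').\L_3(5)$ are conjugate. Hence $H$ centralizes a
conjugate of $s$, and $s\in2A$ as $31$ divides $|H|$. The only other maximal
subgroup involving $\L_3(5)$ is $2.\BB$, so in any case $H$ embeds in $\BB$. But
the only maximal subgroup of $\BB$ involving $\L_3(5)$ is the non-split
extension $5^3.\L_3(5)$.

\emph{The case $\L_5(2)$.} The subgroup $31{:}5$ lies in a conjugate of
$S_3\times\Th$, whose elements of order $5$ are in $5B$. In $A_8<H$, the $A_5$
on five points therefore contains $5B$-elements, and it centralizes a
$3$-cycle. By (M4) this $3$-cycle is in $3C$, while the $3$-cycles inside the
$A_5$ are in $3B$. But all $3$-cycles are conjugate in $A_8$.
\end{proof}

\section{Proof of the main theorem}\label{finale}
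\subsection{The groups which do not occur}
We go through the covers of the groups in Table~\ref{tab}. Those not listed in
Theorem~\ref{main} are excluded by Theorems~\ref{L34thm}, \ref{notriple} and
\ref{nosimple}, or by one of the following arguments.
\begin{enumerate}
\item The groups $2.A_n$ for $n\ge8$, $2.\S_6(2)$, and the proper covers of
$\O_8^+(2)$ contain $2.A_8$. The groups $\Sp_4(3)$ and $\SL_4(3)$, the proper
covers of $\O_8^+(3)$, the covers of $\O_7(3)$ with centre of even order, and
the covers of $\U_4(3)$ with centre of order divisible by $4$, all contain
$\Sp_4(3)$. Theorem~\ref{nodouble} excludes them.

\item Lemma~\ref{three} excludes the covers of $\U_3(5)$, $\U_3(8)$ and $\Esix$
with centre of order divisible by $3$. It also excludes those of $\Mat_{22}$,
$\U_6(2)$ and $\Fi_{22}$ with centre of order divisible by $6$.

\item For $q=29,41,71,81$, the group $\L_2(q)$ is involved in neither $\BB$ nor
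$\Co_1$, so $\SL_2(q)$ does not occur. For $q=17,19,31,49$ it is not involved in
$\Co_1$, so the central involution of $\SL_2(q)$ would be in $2A$. If $q\ne19$
it is the eighth power of an element of order $16$, contrary to
Lemma~\ref{twoA}. The only maximal subgroup of $\BB$ involving $\L_2(19)$ is
$\Th$, which has trivial multiplier, so $\SL_2(19)$ does not occur either.

\item Each of $\U_4(3)$, $\U_6(2)$, $G_2(4)$, $\Esix$, $\Mat_{22}$, $\Mat_{23}$,
$\Mat_{24}$, $\HS$, $\McL$, $\Suz$, $\Co_3$, $\Co_2$, $\Co_1$, $\Fi_{22}$ and
$\BB$ contains $\L_3(4)$ or $3.\L_3(4)$. So Theorem~\ref{L34thm} excludes their
covers with centre of odd order. It also excludes $2.\Co_1$, which contains
$\Mat_{24}$.

\item The groups $\U_6(2)$ and $\Esix$ contain $\Mat_{22}$ and $\Fi_{22}$
respectively, which have cyclic multipliers. In $2^2.\U_6(2)$ or $2^2.\Esix$,
the derived group of the preimage of this subgroup therefore meets the centre in
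order at most $2$. An outer automorphism of order $3$ cycles the three central
involutions. Hence $2.\U_6(2)$ contains $\Mat_{22}$, and $2.\Esix$ contains
$\Fi_{22}$, so both are excluded by (4).

\item As $\Suz$ is not involved in $\BB$, a subgroup $2.\Suz$ would give
$\Suz<\Co_1$. But the only maximal subgroup of $\Co_1$ involving $\Suz$ is the
non-split extension $3.\Suz{:}2$. Similarly $\Fi_{24}'$ could only lie in
$3.\Fi_{24}$, and does not.

\item The group $\O_{10}^+(2)$ contains $\L_5(2)$, and every cover of
$\O_8^-(3)$ contains $\L_2(81)$ or $\SL_2(81)$. These have been excluded.
\end{enumerate}

\subsection{The groups which occur}
The maximal subgroups of $\MM$ contain $\He$, $\HN$, $\Th$, $\U_3(4)$,
$\L_2(29)$, $\L_2(41)$ and $\L_2(71)$. The subgroups $\Fi_{23}$ and
$\O_{10}^-(2)$ of $\Fi_{24}'$, and $\Tits$ of $\BB$, have trivial multiplier, so
lift to $\MM$. The subgroups $\L_2(31)$ and $\L_2(49)$ of $\BB$ lift by (3).
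Every other proper subgroup in part (a) lies in one of $\Fi_{23}$,
$\O_{10}^-(2)$, $\HN$, $\Th$ and $\Tits$.

We turn to part (b). The groups $2.\BB$, $3.\Fi_{24}'$, $2^2.\Esix$ and
$6.\Suz$ appear above as centralizers. The $7$- and $13$-local maximal subgroups
contain $2.A_7$, $\SL_2(7)$ and $\SL_2(13)$. The group $\Fi_{23}$ contains
$2.\Fi_{22}$ and $2^2.\U_6(2)$, the group $\HN$ contains $2.\HS$, and $\He$
contains $2^2.\L_3(4)$ and $3.A_7$. The maximal subgroups of $6.\Suz$, as listed
in \cite{CTbl}, contain
\[2.G_2(4),\quad(3\times6).\U_4(3),\quad2.\J_2,\quad2.\Mat_{12},\quad
\SL_2(25),\quad6.A_7.\]
The required covers of $A_5$ and $A_6$ lie in those of $A_7$, and
$\SL_2(11)<2.\Mat_{12}$.

Next, $\BB$ contains $\L_3(4)$, $\U_4(3)$, $\Mat_{22}$ and $F_4(2)$. We have
shown that none of these embeds in $\MM$, so their preimages in $2.\BB$ are the
double covers. Since $\SL_3(4)<G_2(4)$, the group $2.G_2(4)$ contains a cover of
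$\L_3(4)$ with centre of order divisible by $3$, and this is $6.\L_3(4)$ by
Theorem~\ref{L34thm}. The last group, $\SL_2(23)$, is supplied by
Theorem~\ref{have23}. This completes the proof of Theorem~\ref{main}.\qed

\begin{thebibliography}{99}
\bibitem{BHR} J. N. Bray, D. F. Holt and C. M. Roney-Dougal, {\it The maximal
subgroups of the low-dimensional finite classical groups}, Cambridge Univ.\
Press, 2013.

\bibitem{CTbl} T. Breuer, {\it CTblLib, the GAP Character Table Library},
Version 1.3.10.

\bibitem{Chapman} R. Chapman, Conference matrices and unimodular lattices,
{\it European J. Combin.} {\bf 22} (2001), 1033--1045.

\bibitem{Conway} J. H. Conway, A simple construction for the Fischer--Griess
monster group, {\it Invent. Math.} {\bf 79} (1985), 513--540.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and
R. A. Wilson, {\it An Atlas of Finite Groups}, Oxford Univ.\ Press, 1985.

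\bibitem{Curtis} R. T. Curtis, On subgroups of $\cdot0$. I. Lattice stabilizers,
{\it J. Algebra} {\bf 27} (1973), 549--573.

\bibitem{DLP} H. Dietrich, M. Lee and T. Popiel, The maximal subgroups of the
Monster, {\it Adv. Math.} {\bf 469} (2025), 110214.

\bibitem{DLPP} H. Dietrich, M. Lee, A. Pisani and T. Popiel, Explicit
construction of the maximal subgroups of the Monster, {\it J. Algebra} (2026);
arXiv:2411.12230.

\bibitem{Griess} R. L. Griess, The Friendly Giant, {\it Invent. Math.} {\bf 69}
(1982), 1--102.

\bibitem{GR} R. L. Griess and A. J. E. Ryba, Classification of finite
quasisimple groups which embed in exceptional algebraic groups, {\it J. Group
Theory} {\bf 5} (2002), 1--39.

\bibitem{Higman} D. G. Higman, Flag-transitive collineation groups of finite
projective spaces, {\it Illinois J. Math.} {\bf 6} (1962), 434--446.

\bibitem{HM} G. H\"ohn and G. Mason, The $290$ fixed-point sublattices of the
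Leech lattice, {\it J. Algebra} {\bf 448} (2016), 618--637.

\bibitem{A5subs} P. E. Holmes and R. A. Wilson, On subgroups of the Monster
containing $A_5$'s, {\it J. Algebra} {\bf 319} (2008), 2653--2667.

\bibitem{ModAtlas} C. Jansen, K. Lux, R. A. Parker and R. A. Wilson, {\it An
Atlas of Brauer Characters}, Oxford Univ.\ Press, 1995.

\bibitem{MSh} U. Meierfrankenfeld and S. V. Shpectorov, Maximal $2$-local
subgroups of the Monster and Baby Monster, preprint, 2002.

\bibitem{Anatomy1} S. P. Norton, Anatomy of the Monster: I, in {\it The Atlas of
finite groups: ten years on}, pp.\ 198--214, Cambridge Univ.\ Press, 1998.

\bibitem{Anatomy2} S. P. Norton and R. A. Wilson, Anatomy of the Monster: II,
{\it Proc. London Math. Soc.} {\bf 84} (2002), 581--598.

\bibitem{J1} R. A. Wilson, Is $J_1$ a subgroup of the Monster?, {\it Bull.
London Math. Soc.} {\bf 18} (1986), 349--350.

\bibitem{oddlocals} R. A. Wilson, The odd-local subgroups of the Monster,
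{\it J. Austral. Math. Soc. (A)} {\bf 44} (1988), 1--16.

\bibitem{FSG} R. A. Wilson, {\it The finite simple groups}, Springer GTM 251,
2009.

\bibitem{L227} R. A. Wilson, Classification of subgroups isomorphic to
$\PSL_2(27)$ in the Monster, {\it LMS J. Comput. Math.} {\bf 17} (2014), 33--46.

\bibitem{Sz8} R. A. Wilson, There is no $\Sz(8)$ in the Monster,
arXiv:1508.04996.

\bibitem{survey} R. A. Wilson, Maximal subgroups of sporadic groups,
arXiv:1701.02095.

\bibitem{E6} R. A. Wilson, Maximal subgroups of ${}^2E_6(2)$ and its
automorphism groups, arXiv:1801.08374.
\end{thebibliography}
\end{document}
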